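\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On closed hypersurfaces with position-dependent\\ mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This article determines the radial functions for which Alexandrov's soap bubble theorem holds. Let $n\ge 2$, let $f$ be smooth and positive, and let $r$ denote the distance from the origin of $\R^{n+1}$. It is shown that all closed embedded hypersurfaces with mean curvature $H=af(r)$, $a>0$, are round spheres if and only if $f$ is non-increasing. In particular, $H=r^b$ has a non-spherical closed embedded solution precisely when $b>0$, whereas for planar curves the threshold, found by Berger, is $b>3$. For $0<b\le n-1$ there are infinitely many non-congruent solutions, apart from finitely many possible exceptions for $b$ when $n\ge 15$. They are products of spheres, obtained by bending unduloids along Clifford products, and their dimensions depend explicitly on $b$. In $\R^3$, every positive power of $r$ is the mean curvature of an embedded torus.
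\end{abstract}

\noindent
{\small {\bf Keywords.} Prescribed mean curvature, Alexandrov's theorem, unduloid, relative tension, Jordan solution.}

\noindent
{\small {\bf MSC2020.} 34C25, 35B32, 53A10, 53C42.}

\section{Introduction}\label{sec1}

By a theorem of Alexandrov \cite{alexandrov}, a closed embedded hypersurface of $\R^{n+1}$ with constant mean curvature $H$ is a round sphere. Much less is known when $H$ is a given function of position, where even the existence of closed solutions is a long-standing problem \cite{TW}, \cite[Problem 59]{yau}. The present article considers
\begin{equation}\label{eq11}
H=af(r)\, ,
\end{equation}
where $a\in\R^+$, the function $f:\R^+\to\R^+$ is smooth, and $r$ is the distance from the origin. In line with \cite{berger}, a closed embedded hypersurface satisfying (\ref{eq11}) is called a {\em Jordan solution}. The question to be answered is this: For which $f$ is every Jordan solution a sphere?

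For $n=1$, equation (\ref{eq11}) prescribes the curvature of a planar curve, and it is integrable. Berger \cite{berger} studied it in connection with the shapes of worn stones and with Andrews' classification of homothetic solutions of curve flows \cite{andrews}. He found all Jordan solutions for $f(r)=r^b$. Non-circular ones exist if and only if $b>3$, and modulo rotations there are then $\lceil\sqrt{b+1}\,\rceil-2$ of them. Thus the circle remains the only solution for a range of increasing functions $f$.

For $n\ge 2$, it is known that Jordan solutions are spheres whenever $f$ is non-increasing; see \cite{KLP} and Proposition \ref{prop61} below. It is also known that some hypothesis on $f$ is needed. Caldiroli \cite{caldiroli} constructs non-round hyperspheres whose mean curvature is a radial function determined by the construction. Caldiroli and Musso \cite{CM}, in the work closest to the present one, obtain embedded tori in $\R^3$ for the almost constant functions that equal $1+Ar^{-\gamma}$ for large $r$, with $A<0$ and $0<\gamma<2$. These results do not cover any positive power of $r$. For $f(r)=r^b$ with $b>0$, the linearization of (\ref{eq11}) at the sphere first degenerates at $b=1+2/n$, so the planar case suggests that uniqueness might last up to about this value.

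It turns out that there is no such range at all. The main result, Theorem \ref{thm64} below, is a converse of Alexandrov's theorem:

\begin{quote}
{\em For $n\ge2$, every Jordan solution of {\rm (\ref{eq11})}, for every $a\in\R^+$, is a sphere if and only if $f$ is non-increasing.}
\end{quote}

\noindent
For monomials the factor $a$ can be removed by scaling, and Theorem \ref{thm62} gives more. The equation $H=r^b$ has a non-spherical Jordan solution precisely when $b>0$. If $0<b\le n-1$ then it has infinitely many, diffeomorphic to
\begin{equation}\label{eq12}
S^1\times S^{p-1}\times S^{n-p}\, ,\qquad p=\Bigl\lceil \frac{nb}{b+1}\Bigr\rceil\, ,
\end{equation}
where the middle factor is omitted when $p=1$. (For $n\ge15$, finitely many values of $b$ are left out of this last assertion.) If $b>n-1$ then it has a Jordan solution diffeomorphic to $S^{n-1}\times S^1$. If $b>1+2/n$ then it has a non-spherical convex one, the counterpart of Berger's oval.

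Informally, (\ref{eq12}) comes from a balance of forces. Surface tension pulls a thin tube around a $p$-dimensional core towards the origin, and an increasing $f$ pushes it outwards. For a tube of constant thickness, the two effects cancel to leading order only when $rf'/f=p/(n-p)$. Now let the thickness vary along one circle of the core in the manner of an unduloid. This changes the tension along that circle by a factor $\tau$, which can be given any value in $]0,1]$, and the condition becomes
\begin{equation}\label{eq13}
\frac{rf'(r)}{f(r)}=\frac{d}{n-d}\, ,\qquad d=p-1+\tau\, .
\end{equation}
The core thus acts as if it had the fractional dimension $d$, and the right-hand side of (\ref{eq13}) sweeps out all of $]0,n-1]$.

Several of the tools used are well established. Bent unduloids appear in \cite{kapouleas, CM, DMZ}, balancing formulas in \cite{KKS}, and thin tubes around minimal submanifolds in \cite{MMP}. Division by the amplitude is the device of \cite{CR}, and the shooting argument for large $rf'/f$ follows the pattern of \cite{angenent}. What the present problem requires in addition is to bend unduloids along cores of every dimension, to do so uniformly up to the cylinder, and to determine the sign of the second-order correction to (\ref{eq13}) when $d$ is an integer.

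\subsubsection*{Organization and notation}

Section \ref{sec2} collects the facts about unduloids that are needed and introduces their relative tension $\tau$. Section \ref{sec3} bends unduloids, and reduces (\ref{eq11}) to two scalar equations. Section \ref{sec4} solves these equations and closes up the resulting tubes. Section \ref{sec5}, which is independent of the preceding sections, constructs hypersurfaces of revolution. Section \ref{sec6} deduces the main theorems.

Throughout, $n\ge2$ and $\R^+=\;]0,\infty[$. The unit sphere in $\R^{k+1}$ is $S^k$, and $|S^k|$ is its area. Smooth means $C^\infty$. A {\bf Jordan solution} of (\ref{eq11}) is a compact connected smooth embedded hypersurface of $\R^{n+1}\setminus\{0\}$, without boundary, that satisfies (\ref{eq11}). Its outward unit normal is $\nu$, and $H$ is the {\em sum\/} of its principal curvatures, so $H=n$ on $S^n$. Given $f$, let
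$$
b_f(r)=\frac{rf'(r)}{f(r)}\quad\forall r\in\R^+\, .
$$
The letters $p,q$ always denote positive integers with $p+q=n$. Finally, $\cT_1=S^1\times S^{n-1}$, and $\cT_p=S^1\times S^{p-1}\times S^q$ for $p\ge2$.

\section{An auxiliary oscillator}\label{sec2}

The hypersurface $\{(x,z)\in\R\times\R^{q+1}:|z|=\rho(x)\}$ has constant mean curvature $q$ if and only if
\begin{equation}\label{eq21}
\frac{q}{\rho W}-\frac{\rho''}{W^3}=q\, ,\qquad W=\sqrt{1+(\rho')^2}\, ;
\end{equation}
see, e.g., \cite{HY}. A first integral of (\ref{eq21}) is the {\bf tension}
\begin{equation}\label{eq22}
T=\frac{\rho^q}{W}-\frac{q\rho^{q+1}}{q+1}\, .
\end{equation}
For $0\le\alpha<1/q$ let $\rho_\alpha$ be the even solution with $\rho_\alpha(0)=1+\alpha$. It has $T=(1+\alpha)^q(1-q\alpha)/(q+1)>0$, and $\rho_0=1$ is the cylinder. By (\ref{eq22}),
$$
\frac1W=G(\rho):=T\rho^{-q}+\frac{q\rho}{q+1}\, .
$$
The function $G$ is strictly convex. For $\alpha>0$, therefore, $\rho_\alpha$ oscillates periodically between the two roots $\rho_-<\rho_+=1+\alpha$ of $G=1$, and describes an unduloid. Let $L_\alpha$ be its minimal period.

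The function $y_\alpha=(\rho_\alpha-1)/\alpha$ solves an ODE that depends smoothly on $\alpha$ and reduces to $y''=-qy$ at $\alpha=0$. Hence $y_\alpha$ and $L_\alpha$ extend smoothly to $\alpha=0$, with $y_0(x)=\cos(\sqrt q\,x)$ and $L_0=2\pi/\sqrt q$. With $\rho=\rho_\alpha$ and $L=L_\alpha$, let
$$
A=\int_0^L\rho^qW\,{\rm d}x\, ,\qquad V=\int_0^L\frac{\rho^{q+1}}{q+1}\,{\rm d}x\, .
$$
Up to the factor $|S^q|$, these are the area and the enclosed volume of one period. Define the {\bf relative tension} as
$$
\tau(\alpha)=\frac{(q+1)TL}{TL+qV}\in\;]0,q+1[\, .
$$

\begin{lem}\label{lem21}
For every $0\le\alpha<1/q$, the number $A-qV$ is positive, and
\begin{equation}\label{eq23}
\int_0^L\frac{\rho^q}{W}\,{\rm d}x-qV=\tau\,(A-qV)\, ,\qquad qV=(q+1-\tau)(A-qV)\, .
\end{equation}
Moreover, $\tau$ is smooth, with $\tau(0)=1$ and $\lim_{\alpha\to1/q}\tau(\alpha)=0$.
\end{lem}

\begin{proof}
Integration of (\ref{eq22}) gives $\int_0^L\rho^q/W\,{\rm d}x=TL+qV$. Write (\ref{eq21}) as $(\rho^q\rho'/W)'=q\rho^{q-1}W-q\rho^q$, multiply by $\rho$, and integrate by parts. Since $(\rho')^2/W=W-1/W$, this yields
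$$
TL+qV-A=qA-q(q+1)V\, ,
$$
that is, $A-qV=(TL+qV)/(q+1)$. Now (\ref{eq23}) follows. For $\alpha=0$ one has $TL=V$, and so $\tau(0)=1$.

As $\alpha\to1/q$, the quantities $T$, $\rho_-$ and $\min G$ all tend to $0$. Since $1-G$ is concave and $\rho_+\le2$,
$$
1-G(\rho)\ge\tfrac12(1-\min G)\min\{\rho-\rho_-,\rho_+-\rho\}\quad\forall\rho_-\le\rho\le\rho_+\, .
$$
Thus $L=2\int_{\rho_-}^{\rho_+}G(1-G^2)^{-1/2}\,{\rm d}\rho$ remains bounded. Also, $G(\rho)\ge\frac12\rho$ implies $(q+1)V\ge\int_{\rho_-}^{\rho_+}\rho^{q+2}\,{\rm d}\rho$, so $V$ stays away from $0$. Hence $\tau\to0$.
\end{proof}

Monotonicity of $\tau$ will not be needed.

\section{Bending unduloids}\label{sec3}

In this section and the next, fix $p,q$, as well as a smooth function $h:\R^+\to\R^+$ with $h(1)=1$ and $h'(1)=0$. For every $b\in\R$ let $g_b(s)=s^bh(s)$, so $g_b(1)=1$ and $g_b'(1)=b$. The aim is to solve
\begin{equation}\label{eq31}
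H=q\,g_b(\varepsilon r)
\end{equation}
for small $\varepsilon>0$, with $b$ treated as one of the unknowns.

Let $I=\;]0,\frac12\pi[$ if $p\ge2$, and $I=\;]-\frac12\pi,\frac12\pi[$ if $p=1$. Given $\beta\in I$ and $\varepsilon>0$, map $\R\times\R^{q+1}\times S^{p-1}$ into $\C\times\R^p\times\R^{q-1}=\R^{n+1}$ by
$$
X(x,z,\eta)=\left(\Bigl(\frac{\cos\beta}{\varepsilon}+z_1\Bigr)e^{i\varepsilon x/\cos\beta},\ \Bigl(\frac{\sin\beta}{\varepsilon}+z_2\Bigr)\eta,\ z_3,\ldots,z_{q+1}\right) .
$$
When $p=1$, only $\eta=1$ is used. If $\varepsilon$ is small then $X$ is an embedding on $\{|z|<3\}$, provided that $x$ is taken modulo $2\pi\varepsilon^{-1}\cos\beta$. Note that
$$
\varepsilon|X|=|e_\beta+\varepsilon z|\, ,\qquad e_\beta:=(\cos\beta,\sin\beta,0,\ldots,0)\in\R^{q+1}\, .
$$
Endow $\R\times\{|z|<3\}$ with the metric and density
\begin{equation}\label{eq32}
\Bigl(1+\frac{\varepsilon z_1}{\cos\beta}\Bigr)^2{\rm d}x^2+|{\rm d}z|^2\, ,\qquad\sigma=\Bigl(1+\frac{\varepsilon z_2}{\sin\beta}\Bigr)^{p-1}\, ,
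\end{equation}
where $\sigma=1$ when $p=1$. Given $L>0$ and $u:\R/\Z\times S^q\to\;]0,3[$, consider the tube
$$
M=\bigl\{\bigl(x,u(x/L,\omega)\,\omega\bigr):x\in\R,\ \omega\in S^q\bigr\}\, .
$$
The Euclidean mean curvature of $X(M\times S^{p-1})$ equals the mean curvature of $M$ in the metric (\ref{eq32}) plus $\partial_\nu\log\sigma$. Denote this function on $\R/\Z\times S^q$ by $H[u,L]$. Since (\ref{eq32}) makes sense for $\varepsilon\le0$ as well, $H[u,L]$ is a quasilinear elliptic operator in $u$ that depends smoothly on $L$, $\beta$, and all small $\varepsilon\in\R$.

For $k\in\{0,2\}$ let $\cX^k$ be the space of those functions in the H\"older space $C^{k,1/2}(\R/\Z\times S^q)$ that are even in the first variable and invariant under all orthogonal transformations of $(\omega_3,\ldots,\omega_{q+1})$. The only spherical harmonics of degree one with this invariance are the combinations of $\omega_1,\omega_2$. Let $\cX^2_\perp\subset\cX^2$ consist of the functions that are $L^2$-orthogonal to $\omega_1$ and $\omega_2$. For $c\in\R^2$ write $c\cdot\omega=c_1\omega_1+c_2\omega_2$, and let
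$$
\cG(u,L,c)=H[u,L]-q\,g_b\bigl(|e_\beta+\varepsilon u\omega|\bigr)-c\cdot\omega\in\cX^0\, .
$$
Thus a zero of $\cG$ with $c=0$ and $\varepsilon>0$ yields a solution of (\ref{eq31}).

\begin{lem}\label{lem31}
Let $0<\alpha_0<1/q$, and let $K\subset I\times\R$ be compact. For $0\le\alpha\le\alpha_0$, $(\beta,b)\in K$, and all sufficiently small $|\varepsilon|$, there exists a zero $(u,L,c)\in\cX_\perp^2\times\R^+\times\R^2$ of $\cG$ that depends smoothly on $(\alpha,\beta,b,\varepsilon)$ and has the following properties:
\begin{enumerate}
\item[{\rm (i)}] If $\varepsilon=0$ then $L=L_\alpha$, $c=0$, and $u(x/L,\omega)=\rho_\alpha(x)$.
\item[{\rm (ii)}] If $\alpha=0$ then $u$ depends only on $\omega$, and $c$ is an odd function of $\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\varepsilon=0$, the linearization of the mean curvature of $\{|z|=\rho(x)+\varphi(x,\omega)\}$ at $\varphi=0$, with $\rho=\rho_\alpha$, is
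$$
\cJ\varphi=-\frac1{\rho^q}\,\partial_x\Bigl(\frac{\rho^q}{W^3}\,\partial_x\varphi\Bigr)-\frac{\Delta_\omega\varphi+q\varphi}{\rho^2W}\, .
$$

First consider functions of $\omega$ alone, for which $L$ plays no role. At $\varepsilon=0$, $u=1$, $c=0$, the derivative of $\cG$ is $(\dot u,\dot c)\mapsto-(\Delta_\omega+q)\dot u-\dot c\cdot\omega$. This is an isomorphism, as $\dot u$ is orthogonal to $\omega_1,\omega_2$. The implicit function theorem gives a locally unique zero $(u^0,c^0)$ for small $|\varepsilon|$. The substitution $(\varepsilon,z)\mapsto(-\varepsilon,-z)$ changes neither (\ref{eq32}) nor $e_\beta+\varepsilon z$. By uniqueness, replacing $\varepsilon$ by $-\varepsilon$ therefore replaces $(u^0(\omega),c^0)$ by $(u^0(-\omega),-c^0)$.

Next look for zeros of the form $u=u^0+\alpha v$, $c=c^0+\alpha\widehat c$, where $v\in\cX^2_\perp$ and the average of $v(0,\,\cdot\,)$ over $S^q$ equals $1$. Since $\cG(u^0,L,c^0)=0$ for every $L$, the map
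$$
\widehat\cG(v,L,\widehat c\,)=\alpha^{-1}\cG(u^0+\alpha v,L,c^0+\alpha\widehat c\,)
$$
extends smoothly to $\alpha=0$. For $\varepsilon=0$ it vanishes at $L=L_\alpha$, $v(x/L,\omega)=y_\alpha(x)$, $\widehat c=0$. Its derivative there sends $(\dot v,\dot L,\dot c)$ to
$$
\cJ\varphi-\dot c\cdot\omega\, ,\qquad\varphi(x,\omega)=\dot v(x/L,\omega)-\frac{\dot L}{L}\,xy_\alpha'(x)\, .
$$
This derivative is a Fredholm operator of index $0$, because $\cJ:\cX^2\to\cX^0$ has index $0$, and three unknowns and three linear constraints have been added.

To see that it is injective, assume $\cJ\varphi=\dot c\cdot\omega$, and expand $\varphi$ in spherical harmonics. The average of $\varphi$ over $S^q$ solves a homogeneous second-order linear ODE. It is even and vanishes at $x=0$, hence it vanishes identically. As $xy_\alpha'(x)$ is not periodic, $\dot L=0$, and $\varphi$ is $L$-periodic. The coefficient $\varphi_j$ of $\omega_j$ satisfies
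$$
-(\rho^qW^{-3}\varphi_j')'=\dot c_j\rho^q\, .
$$
Integration over a period gives $\dot c_j=0$. Thus $\varphi_j$ is constant, and it is $0$ because $\dot v\in\cX^2_\perp$. Only harmonics of degree at least two remain. On these $-\Delta_\omega-q$ is positive, so $\int\rho^q\varphi\,\cJ\varphi=0$ implies $\varphi=0$.

The derivative is therefore an isomorphism for every $0\le\alpha\le\alpha_0$. The implicit function theorem, together with its uniqueness statement and the compactness of $[0,\alpha_0]\times K$, completes the proof.
\end{proof}

It remains to achieve $c=0$. The next lemma identifies this condition to leading order. Here the term $(p-1)/\sin\beta$ is understood to be $0$ when $p=1$.

\begin{lem}\label{lem32}
In the setting of Lemma {\rm \ref{lem31}}, there exists a smooth $\R^2$-valued function $\Psi$ of $(\alpha,\beta,b,\varepsilon)$ such that, for small $\varepsilon\ne0$, $c=0$ if and only if $\Psi=0$. For $\varepsilon=0$, and with $\tau=\tau(\alpha)$,
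\begin{equation}\label{eq33}
\Psi_1=\frac{\tau}{\cos\beta}-b(q+1-\tau)\cos\beta\, ,\qquad\Psi_2=\frac{p-1}{\sin\beta}-b(q+1-\tau)\sin\beta\, .
\end{equation}
\end{lem}

\begin{proof}
Take $x$ modulo $L$, so $M$ is compact and bounds a domain $\Omega$. All integrals below refer to the metric (\ref{eq32}) and are weighted by $\sigma$. Let $g=g_b(|e_\beta+\varepsilon z|)$ and $Y_j=\partial/\partial z_j$, and for $j\in\{1,2\}$ let
$$
\Phi_j=\int_M(H-qg)\langle\nu,Y_j\rangle=\int_M(c\cdot\omega)\langle\nu,Y_j\rangle\, .
$$
At $\varepsilon=0$ the matrix $\bigl(\int_M\omega_i\langle\nu,Y_j\rangle\bigr)_{i,j}$ is a positive multiple of the identity. For small $|\varepsilon|$, therefore, $\Phi=0$ is equivalent to $c=0$. In particular, $\Phi$ vanishes at $\varepsilon=0$, so
$$
\Psi:=\frac{\Phi}{\varepsilon|S^q|(A-qV)}
$$
is smooth. By the first variation formula and the divergence theorem,
$$
\Phi_j=\int_M\bigl(\dv_MY_j+Y_j\log\sigma\bigr)-q\int_\Omega\bigl(g\,(\dv Y_j+Y_j\log\sigma)+Y_jg\bigr)\, .
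$$
Let $\nu_x$ be the component of $\nu$ along the unit vector in the $x$-direction. Then
$$
\dv Y_1=\frac{\varepsilon}{\cos\beta+\varepsilon z_1}\, ,\qquad\dv_MY_1=(1-\nu_x^2)\dv Y_1\, ,\qquad Y_2\log\sigma=\frac{(p-1)\varepsilon}{\sin\beta+\varepsilon z_2}\, ,
$$
whereas $Y_1\log\sigma$, $\dv Y_2$, and $\dv_MY_2$ vanish. Also, $Y_jg=\varepsilon b\,(e_\beta)_j+O(\varepsilon^2)$, and $1-\nu_x^2=W^{-2}$ at $\varepsilon=0$. Hence, as $\varepsilon\to0$,
\begin{align*}
\frac{\Phi_1}{\varepsilon|S^q|}&\to\frac1{\cos\beta}\Bigl(\int_0^L\frac{\rho^q}{W}\,{\rm d}x-qV\Bigr)-bqV\cos\beta\, ,\\
\frac{\Phi_2}{\varepsilon|S^q|}&\to\frac{p-1}{\sin\beta}\,(A-qV)-bqV\sin\beta\, .
\end{align*}
Together with (\ref{eq23}), this is (\ref{eq33}).
\end{proof}

\section{Jordan solutions and relative tension}\label{sec4}

Both expressions in (\ref{eq33}) vanish for $(\beta,b)=(\beta_\alpha,B_\alpha)$, where $\beta_\alpha\in I$ and
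\begin{equation}\label{eq41}
\cos^2\beta_\alpha=\frac{\tau(\alpha)}{p-1+\tau(\alpha)}\, ,\qquad B_\alpha=\frac{p-1+\tau(\alpha)}{q+1-\tau(\alpha)}\, .
\end{equation}
Note that $\beta_\alpha=0$ when $p=1$. By Lemma \ref{lem21},
\begin{equation}\label{eq42}
B_0=\frac pq\, ,\qquad\lim\nolimits_{\alpha\to1/q}B_\alpha=\frac{p-1}{q+1}\, .
\end{equation}

\begin{lem}\label{lem41}
Let $0<\alpha_0<1/q$. For every sufficiently large $N\in\N$ there exist continuous functions $\varepsilon_N,b_N:[0,\alpha_0]\to\R^+$ such that, for every $\alpha$, equation {\rm (\ref{eq31})} with $\varepsilon=\varepsilon_N(\alpha)$ and $b=b_N(\alpha)$ has a Jordan solution diffeomorphic to $\cT_p$. As $N\to\infty$, and uniformly in $\alpha$, one has $\varepsilon_N\to0$ and $b_N(\alpha)\to B_\alpha$, and the diameter of this solution is $(2+o(1))/\varepsilon_N$.
\end{lem}

\begin{proof}
In Lemma \ref{lem31}, choose $K$ so that its interior contains $(\beta_\alpha,B_\alpha)$ for all $0\le\alpha\le\alpha_0$. Let $\gamma=q+1-\tau(\alpha)>0$. At $(\beta,b)=(\beta_\alpha,B_\alpha)$, the derivative of (\ref{eq33}) with respect to $(\beta,b)$ is
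$$
\gamma\begin{pmatrix}2b\sin\beta&-\cos\beta\\-2b\cos\beta&-\sin\beta\end{pmatrix}\quad\mbox{if }p\ge2\, ,\qquad\gamma\begin{pmatrix}0&-1\\-b&0\end{pmatrix}\quad\mbox{if }p=1\, .
$$
It is invertible since $B_\alpha>0$. For small $|\varepsilon|$, therefore, $\Psi=0$ has a locally unique smooth solution
\begin{equation}\label{eq43}
\beta=\beta(\alpha,\varepsilon)\, ,\qquad b=b(\alpha,\varepsilon)\, ,
\end{equation}
which equals $(\beta_\alpha,B_\alpha)$ at $\varepsilon=0$. Let $L(\alpha,\varepsilon)$ be the corresponding period. The tube closes up after $N$ periods and one turn precisely if
$$
\varepsilon=\frac{2\pi\cos\beta(\alpha,\varepsilon)}{NL(\alpha,\varepsilon)}\, .
$$
For large $N$ the right-hand side is a contraction of a fixed small interval $[0,\varepsilon_0]$, uniformly in $\alpha$. Its fixed point $\varepsilon_N(\alpha)$ is positive, continuous in $\alpha$, and $O(1/N)$. Let $b_N(\alpha)=b\bigl(\alpha,\varepsilon_N(\alpha)\bigr)$. Since $0<u<3$ and $X$ is an embedding, $X(M\times S^{p-1})$ is a Jordan solution diffeomorphic to $\cT_p$. After multiplication by $\varepsilon_N$, it is within Hausdorff distance $O(\varepsilon_N)$ of the centrally symmetric subset $(\cos\beta)S^1\times(\sin\beta)S^{p-1}\times\{0\}$ of $S^n$. This gives the diameter.
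\end{proof}

By (\ref{eq42}), the intervals traced by $B_\alpha$ for consecutive $p$ meet at the numbers $p/q$. Whether $b_N$ attains such a number cannot be decided at leading order. For $h=1$ the following lemma supplies the sign of the next term.

\begin{lem}\label{lem42}
Assume that $h=1$ and $(q-1)p<q(q+5)$. Then $b_N(0)>p/q$ for all sufficiently large $N$.
\end{lem}

\begin{proof}
Let $\alpha=0$ in (\ref{eq43}), and write $B=p/q$, $k=B+1$, and $b(0,\varepsilon)=B+\delta$. Let $\chi=p$ if $p\ge2$, and $\chi=0$ if $p=1$. It will be shown that
\begin{equation}\label{eq44}
\delta=\frac{k\bigl(p(q+2-(q-1)B)+3\chi\bigr)}{q(q+3)}\,\varepsilon^2+o(\varepsilon^2)\quad\mbox{as }\varepsilon\to0+\, .
\end{equation}
The coefficient of $\varepsilon^2$ is positive for $p=1$, and it is positive for $p\ge2$ by assumption. So (\ref{eq44}) implies the lemma.

By Lemma \ref{lem31}(ii) and local uniqueness, $\beta(0,\varepsilon)$ is even in $\varepsilon$. Hence $e_\beta=e+O(\varepsilon^2)$, where $e=e_{\beta_0}$ and $\cos^2\beta_0=1/p$. Consider the rescaled cross-section
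$$
\Sigma=\{e_\beta+\varepsilon u(\omega)\omega:\omega\in S^q\}\subset\R^{q+1}\, ,
$$
and let $D$ be the domain it bounds. Then $(\Sigma-e)/\varepsilon\to S^q$ in $C^1$. With $m(Z)=Z_1Z_2^{p-1}$, equation (\ref{eq31}) says that $H_\Sigma+\partial_\nu\log m=q\varepsilon^{-1}|Z|^{B+\delta}$ on $\Sigma$. For every vector field $Y$, therefore,
\begin{equation}\label{eq45}
\int_\Sigma Pm=\frac q\varepsilon\int_DQm\,|Z|^{B+\delta}\, ,
\end{equation}
where the integrals are Euclidean, and
$$
P=\dv_\Sigma Y+Y\log m\, ,\qquad Q=\dv Y+Y\log m+(B+\delta)\,Y\log|Z|\, .
$$

Write $Z=(1+t)e+w$ with $w\perp e$, let $\zeta=Z-e$, and let $w_1$ be the component of $w$ along $(-\sin\beta_0,\cos\beta_0,0,\ldots,0)$. Since $\tan^2\beta_0=p-1$,
\begin{align*}
\log m&=\log m(e)+p\log(1+t)-\frac{\chi w_1^2}{2(1+t)^2}+O(|w|^3)\, ,\\
\log|Z|&=\log(1+t)+\frac{|w|^2}{2(1+t)^2}+O(|w|^4)\, .
\end{align*}
Choose the conformal vector field
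$$
Y=e-B\zeta+\lambda\bigl(2t\zeta-|\zeta|^2e\bigr)\, ,\qquad\lambda=\tfrac12Bk\, .
$$
The symmetric part of its derivative is $-B(1-kt)$ times the identity, so
$$
\dv_\Sigma Y=-p(1-kt)\, ,\qquad\dv Y=-(p+B)(1-kt)\, .
$$
With $S=(\lambda+k)t^2-\lambda|w|^2$, and up to errors $O(|\zeta|^3)$,
$$
Y\log(1+t)=1-kt+S\, ,\qquad Y\frac{w_1^2}{2(1+t)^2}=-kw_1^2\, ,\qquad Y\frac{|w|^2}{2(1+t)^2}=-k|w|^2\, .
$$
On $\overline D$, consequently, $P=P_2+O(\varepsilon^3)$ and $Q=Q_2+\delta(1+O(\varepsilon))+O(\varepsilon^3)$, with the quadratic forms
$$
P_2=pS+\chi kw_1^2\, ,\qquad Q_2=(p+B)S+\chi kw_1^2-Bk|w|^2\, .
$$
The integrals of a quadratic form with trace $1$ over $S^q$ and over the unit ball of $\R^{q+1}$ are $|S^q|/(q+1)$ and $|S^q|/\bigl((q+1)(q+3)\bigr)$, respectively. Division of (\ref{eq45}) by $\varepsilon^qm(e)|S^q|/(q+1)$ thus gives
\begin{equation}\label{eq46}
\varepsilon^2\tr P_2=\frac{q\,\varepsilon^2}{q+3}\tr Q_2+q\delta\bigl(1+o(1)\bigr)+o(\varepsilon^2)\, .
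\end{equation}
Finally, $2\tr S=k\bigl(2-(q-1)B\bigr)$ and $q(p+B)=p(q+1)$, so
$$
(q+3)\tr P_2-q\tr Q_2=2p\tr S+3\chi k+pqk=k\bigl(p(q+2-(q-1)B)+3\chi\bigr)\, .
$$
With this, (\ref{eq46}) yields (\ref{eq44}).
\end{proof}

The following theorem is the main result of this section. Its hypothesis involves $f$ and $f'$ at a single radius only.

\begin{theorem}\label{thm43}
Let $f:\R^+\to\R^+$ be smooth, and assume that for some $r_0\in\R^+$,
$$
\frac{p-1}{q+1}<b_f(r_0)<\frac pq\, .
$$
Then there exist numbers $a_N\to\infty$ and Jordan solutions of $H=a_Nf(r)$ that are diffeomorphic to $\cT_p$ and whose diameters tend to $2r_0$. The same is true if $f(r)=r^{p/q}$ and $(q-1)p<q(q+5)$.
\end{theorem}

\begin{proof}
Let $b=b_f(r_0)$ and $h(s)=s^{-b}f(r_0s)/f(r_0)$, so $h(1)=1$ and $h'(1)=0$. By (\ref{eq42}) there is an $\alpha_0$ with $B_{\alpha_0}<b$. For all large $N$,
$$
b_N(\alpha_0)<b<b_N(0)\, ,
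$$
by Lemma \ref{lem41}, and by Lemma \ref{lem42} in case $b=p/q$. Hence $b_N(\alpha)=b$ for some $\alpha$. With $\varepsilon=\varepsilon_N(\alpha)$, Lemma \ref{lem41} provides a Jordan solution of $H=qf(\varepsilon r_0r)/f(r_0)$. Its dilate by the factor $\varepsilon r_0$ solves $H=a_Nf(r)$ with $a_N=q/\bigl(\varepsilon r_0f(r_0)\bigr)$.
\end{proof}

\section{Jordan solutions of revolution}\label{sec5}

Theorem \ref{thm43} requires $b_f\le n-1$. Larger values of $b_f$ can be treated by means of planar curves. Throughout this section, let $f:\R^+\to\R^+$ be smooth and non-decreasing. A curve $(\rho,z)$ in the half-plane $\rho>0$, parametrized by arc length $s$, generates the hypersurface $\{(\rho\eta,z):\eta\in S^{n-1}\}$. With respect to the normal $(-\sin\theta,\cos\theta)$, this hypersurface satisfies $H=f(r)$ if and only if
\begin{equation}\label{eq51}
\dot\rho=\cos\theta\, ,\qquad\dot z=\sin\theta\, ,\qquad\dot\theta=-f(r)-(n-1)\frac{\sin\theta}{\rho}\, ,
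\end{equation}
where $r^2=\rho^2+z^2$. For $t\in\R^+$, the {\bf equatorial arc} starts at $(\rho,z,\theta)=(t,0,\frac12\pi)$. The {\bf polar arc} starts at $(0,t,0)$, and is considered only for $t$ in the interval on which $tf(t)<n$. As usual for radial solutions of an elliptic equation, the polar arc exists, is unique, depends smoothly on $t$, and generates a smooth hypersurface, with $\dot\theta(0)=-f(t)/n$. Note that
\begin{equation}\label{eq52}
r\dot r=\rho\cos\theta+z\sin\theta\, ,\qquad\frac{\rm d}{{\rm d}s}(r\dot r)=1+\dot\theta\,(z\cos\theta-\rho\sin\theta)\, .
\end{equation}
For both arcs, therefore, $\dot r(0)=0<\ddot r(0)$. Let $]0,s_t[$ be the largest interval on which $z>0$ and $\dot r>0$. When $s_t<\infty$, say that $t$ is {\bf low} if $z(s_t)=0<\dot r(s_t)$, and {\bf high} if $\dot r(s_t)=0<z(s_t)$.

\begin{lem}\label{lem51}
For either family of arcs, assume that some $t$ is high. Then $H=f(r)$ has a non-spherical Jordan solution. It is diffeomorphic to $S^{n-1}\times S^1$ in the equatorial case, and has positive principal curvatures in the polar case.
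\end{lem}

\begin{proof}
On $]0,s_t[$ one has $|\theta|<\frac12\pi$, since $\theta=\frac12\pi$ implies $\dot\theta<0$, and $\theta=-\frac12\pi$ implies $r\dot r=-z<0$. Thus $\rho$ is increasing, and with $\rho_0=\rho(0)$, (\ref{eq51}) gives
\begin{equation}\label{eq53}
\rho^{n-1}\sin\theta=\rho_0^{n-1}-\int_{\rho_0}^\rho f(r)\rho^{n-1}\,{\rm d}\rho\le\rho_0^{n-1}-\int_{\rho_0}^\rho f(\xi)\xi^{n-1}\,{\rm d}\xi\, .
\end{equation}
Hence $\rho$ is bounded. As long as $\theta\ge0$ one has $\dot\theta\le-f(t)/n$, so $\theta$ becomes negative unless the arc ends before, and by (\ref{eq53}) it then remains negative. From there on $\rho$ and $z$ are monotone and bounded. Thus $s_t<\infty$, and $\dot z(s_t)<0$ whenever $z(s_t)=0$.

If $\dot r(s_t)=0$ then $(\cos\theta,\sin\theta)=(z,-\rho)/r$ at $s_t$, and by (\ref{eq51}) and (\ref{eq52}),
\begin{equation}\label{eq54}
0\ge\frac{\rm d}{{\rm d}s}(r\dot r)=n-rf(r)\quad\mbox{at }s=s_t\, .
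\end{equation}
Equality is impossible here, as the arc would then lie on a circle centered at $0$, by uniqueness for (\ref{eq51}). So whichever of $z$ and $\dot r$ vanishes at $s_t$ has a simple zero there. It follows that the low $t$ and the high $t$ form disjoint open sets.

Next, every small $t$ is low. To see this, fix $\xi_0>0$ with $2\xi_0f(2\xi_0)<n$. While $\rho\le\xi_0$, (\ref{eq53}) gives $z\le t$ for the polar arc. For the equatorial arc it gives $\sin\theta\le t/\rho$, and hence $z\le t\operatorname{arcosh}(\xi_0/t)$. Both bounds tend to $0$ with $t$. For $\frac12\xi_0\le\rho\le\xi_0$ and small $t$, (\ref{eq53}) bounds $\sin\theta$ above by a negative constant independent of $t$. The arc therefore ends before $\rho=\xi_0$, and $r(s_t)<2\xi_0$. By (\ref{eq54}), $\dot r(s_t)\ne0$, so $t$ is low.

By connectedness, some $t$ is neither low nor high, that is, $z(s_t)=\dot r(s_t)=0$. This arc meets $\{z=0\}$ orthogonally at $s_t$. Its reflection in that line continues it as a solution of (\ref{eq51}). The arc is a graph over the $\rho$-axis with $z>0$ on $]0,s_t[$, so the result is a Jordan solution. In the equatorial case it is diffeomorphic to $S^{n-1}\times S^1$. In the polar case, $f(r)$ is non-decreasing along the arc, so (\ref{eq53}) yields $0<-\sin\theta/\rho\le f(r)/n$, and then $-\dot\theta\ge f(r)/n$ by (\ref{eq51}). Thus all principal curvatures are positive. This solution is symmetric about $0$, and $r$ is not constant on it, so it is not a sphere.
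\end{proof}

High values of $t$ are provided by two limiting situations.

\begin{theorem}\label{thm52}
Let $f:\R^+\to\R^+$ be smooth and non-decreasing, with $b_f(r_0)>n-1$ for some $r_0\in\R^+$. Then $H=af(r)$ has a Jordan solution diffeomorphic to $S^{n-1}\times S^1$ for all sufficiently large $a$.
\end{theorem}

\begin{proof}
Consider the equatorial arc for $af$ with $t=r_0$, and let $\ell=1/\bigl(af(r_0)\bigr)$. By Lemma \ref{lem51} it suffices to show that $t$ is high for large $a$. Suppose instead that $z(s_t)=0$ for arbitrarily large $a$. After magnification by $1/\ell$ about $(r_0,0)$, equation (\ref{eq51}) converges to $\dot\theta=-1$ as $a\to\infty$. The magnified arc therefore converges to a unit semicircle. Let $D$ be the region between the arc and the $\rho$-axis. By (\ref{eq51}),
$$
\frac{\rm d}{{\rm d}s}\bigl(\rho^{n-1}\cos\theta\bigr)=(n-1)\rho^{n-2}+af(r)\rho^{n-1}\dot z\, .
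$$
Since $\cos\theta(0)=0\le\cos\theta(s_t)$, and the arc runs clockwise around $D$, Green's formula gives
\begin{align*}
0&\le(n-1)\int_0^{s_t}\rho^{n-2}\,{\rm d}s-a\int_D\partial_\rho\bigl(f(r)\rho^{n-1}\bigr)\,{\rm d}\rho\,{\rm d}z\\
&=\pi\ell\,r_0^{n-2}\Bigl(n-1-\frac{n-1+b_f(r_0)}{2}+o(1)\Bigr)\, .
\end{align*}
This contradicts $b_f(r_0)>n-1$.
\end{proof}

\begin{theorem}\label{thm53}
If $b>1+2/n$ then $H=nr^b$ has a non-spherical Jordan solution with positive principal curvatures.
\end{theorem}

\begin{proof}
As $t\to1$, the polar solution of (\ref{eq51}) tends to the unit circle. For $t$ close to $1$ it is therefore a graph $r=r(\vartheta,t)$ over the angle $0\le\vartheta\le\frac12\pi$ from the $z$-axis. The function $\phi=\partial_tr|_{t=1}$ satisfies $\phi(0)=1$, $\phi'(0)=0$, and
$$
\phi''+(n-1)\cot\vartheta\;\phi'+\mu\phi=0\, ,\qquad\mu=n(b+1)\, .
$$
Thus $y=\phi'$ is negative for small $\vartheta>0$, and solves
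$$
(\sin^{n-1}\!\vartheta\;y')'+\sin^{n-1}\!\vartheta\,\Bigl(\mu-\frac{n-1}{\sin^2\vartheta}\Bigr)y=0\, .
$$
For $\mu=2(n+1)$ this equation has the solution $\sin\vartheta\cos\vartheta$. Here $\mu>2(n+1)$, so by Sturm comparison $y$ changes sign in $]0,\frac12\pi[$. Pick $0<\vartheta_1<\frac12\pi$ with $y(\vartheta_1)>0$. Then $\partial_\vartheta r(\vartheta_1,t)<0$ for all $t<1$ close to $1$. Every such $t$ is high, and Lemma \ref{lem51} applies.
\end{proof}

\section{The monomial family, and a converse of Alexandrov's theorem}\label{sec6}

The uniqueness part of the main results is known \cite{KLP}. Its short proof, by the method of \cite{ros}, is included for completeness.

\begin{prop}\label{prop61}
If $f:\R^+\to\R^+$ is smooth and non-increasing then every Jordan solution of {\rm (\ref{eq11})} is a sphere.
\end{prop}

\begin{proof}
Let $M=\partial\Omega$ be a Jordan solution, and $X^\top$ the tangential part of the position vector. Integration of $\dv_M(X^\top/H)$ gives
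$$
\int_M\frac nH-(n+1)|\Omega|=\int_M\frac{b_f(r)|X^\top|^2}{r^2H}\le0\, .
$$
For every closed embedded connected hypersurface with $H>0$, the left-hand side is non-negative, and it vanishes only for spheres \cite{ros}.
\end{proof}

For $f(r)=r^b$ with $b>0$, dilation by the factor $(a/\widehat a)^{1/(b+1)}$ turns solutions of $H=ar^b$ into solutions of $H=\widehat ar^b$. The results of Sections \ref{sec4} and \ref{sec5} thus apply for every $a$. The thresholds $p/q$ not covered by Theorem \ref{thm43} form the finite set
$$
\E_n=\Bigl\{\frac pq:p,q\in\N,\ p+q=n,\ (q-1)p\ge q(q+5)\Bigr\}\, .
$$
The last inequality forces $q\ge2$ and $n\ge2q(q+2)/(q-1)\ge15$. Hence $\E_n=\varnothing$ for $n\le14$.

\begin{theorem}\label{thm62}
Let $n\ge2$, $a\in\R^+$, and $b\in\R$. Then $H=ar^b$ has a non-spherical Jordan solution if and only if $b>0$. More precisely:
\begin{enumerate}
\item[{\rm (i)}] if $b\le0$ then every Jordan solution is a sphere;
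\item[{\rm (ii)}] if $0<b\le n-1$ and $b\notin\E_n$ then there are infinitely many mutually non-congruent Jordan solutions diffeomorphic to $\cT_p$, where $p=\lceil nb/(b+1)\rceil$;
\item[{\rm (iii)}] if $b>n-1$ then there is a Jordan solution diffeomorphic to $S^{n-1}\times S^1$;
\item[{\rm (iv)}] if $b>1+2/n$ then there is a non-spherical, strictly convex Jordan solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertions (i), (iii), and (iv) follow from Proposition \ref{prop61} and Theorems \ref{thm52} and \ref{thm53}, respectively. In (ii), the definition of $p$ means that $1\le p\le n-1$ and $(p-1)/(q+1)<b\le p/q$. Theorem \ref{thm43} with $r_0=1$ gives Jordan solutions of $H=a_Nr^b$, with $a_N\to\infty$ and with diameters tending to $2$. Their dilates by $(a_N/a)^{1/(b+1)}$ solve $H=ar^b$, and have diameters tending to $\infty$. This proves (ii). Finally, every $b=p/q\in\E_n$ satisfies $b\ge1+6/(q-1)>1+2/n$. Thus every $b>0$ is covered by at least one of (ii), (iii), and (iv).
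\end{proof}

\begin{example}\label{ex63}
In $\R^3$, the equation $H=r^b$ is solved by an embedded torus if and only if $b>0$. For $0<b\le1$ it is solved by infinitely many. In particular, this applies to $H=r$, whose planar version has the unit circle as its only Jordan solution \cite{berger}. In $\R^4$ there are infinitely many Jordan solutions diffeomorphic to $S^1\times S^2$ when $0<b\le\frac12$, and infinitely many diffeomorphic to $S^1\times S^1\times S^1$ when $\frac12<b\le2$.
\end{example}

The monomials are the only functions $f$ for which $b_f$ is constant. With them taken care of, the general result follows.

\begin{theorem}\label{thm64}
Let $n\ge2$, and let $f:\R^+\to\R^+$ be smooth. Then the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $f$ is non-increasing;
\item[{\rm (ii)}] for every $a\in\R^+$, every Jordan solution of $H=af(r)$ is a sphere.
\end{enumerate}
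\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Proposition \ref{prop61}. Assume that (i) fails. Then $J=b_f(\R^+)$ is an interval that contains a positive number.

If $J$ is a single point then $f$ is a multiple of $r^b$ with $b>0$, and (ii) fails by Theorem \ref{thm62}. So assume that $J$ is not a single point. If $J$ meets $]0,n-1[$ then it contains a number from that interval which is not one of the finitely many ratios $p/q$. This number lies strictly between $(p-1)/(q+1)$ and $p/q$ for some $p$, and (ii) fails by Theorem \ref{thm43}. Otherwise $J\subset[n-1,\infty[$. Then $f$ is increasing, and $b_f(r_0)>n-1$ for some $r_0$, so (ii) fails by Theorem \ref{thm52}.
\end{proof}

\begin{rem}\label{rem65}
(i) Theorem \ref{thm64} is false for $n=1$, as $f(r)=r^b$ with $0<b\le3$ shows \cite{berger}.

(ii) The results above settle the question of uniqueness, but they do not list all Jordan solutions. In particular, it is not decided here whether $H=r^b$ has infinitely many non-congruent Jordan solutions when $b>n-1$ or $b\in\E_n$. Nor is the bound $1+2/n$ in Theorem \ref{thm62}(iv) claimed to be optimal for convex solutions.
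\end{rem}

\end{document}
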